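\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\baselineskip 0.6cm

\begin{center}
{\Large \bf Radiative Electroweak Symmetry Breaking and a\\
125 GeV Higgs Boson from a Misaligned Brane}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In minimal 5D theories with supersymmetry broken by boundary conditions,
a top quark localized on a boundary fails to break the electroweak
symmetry, while a quasi-localized one gives too light a Higgs boson.
We show that one operator removes both difficulties without new
multiplets: a supersymmetric electroweak kinetic term at the midpoint of
the fifth dimension, respecting a supersymmetry rotated by $90^\circ$
from those of the boundaries. If its size relative to the bulk term is
$\kappa$, the tree-level Higgs-boson mass becomes $m_Z\sqrt{1+\kappa}$.
We calculate the one-loop gauge contribution to the Higgs mass parameter
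exactly in $\kappa$. It is finite, is halved at $\kappa\simeq0.22$, and
changes sign at $\kappa\simeq0.58$. In leading-logarithmic approximation
the observed Fermi scale and Higgs mass are obtained with top squarks at
$1.5$--$3~{\rm TeV}$ instead of about $15~{\rm TeV}$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The LHC has fixed both parameters of the Higgs potential of the Standard
Model (SM), but has not revealed their origin. A supersymmetric theory of
ElectroWeak Symmetry Breaking (EWSB) must now account for two facts. The
quadratic term is negative and small compared with the squared masses of
the colored superpartners. The quartic term is almost twice as large as
the one supplied by the usual $D$-terms.

Breaking supersymmetry by boundary conditions in a fifth dimension is well
suited to the first task, since the breaking is non-local and the Higgs
mass parameter is a finite loop effect \cite{ADPQ,DPQ,BHN}. Barbieri,
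Hall, Marandella, Nomura, Okui, Oliver and Papucci \cite{QL} studied this
parameter on a segment of length $L=\pi R/2$. For a top quark confined to
a boundary they found
\begin{equation}
  m_\phi^2 \simeq (0.76-0.49)\,\frac{0.01}{R^2}>0 ,
\label{eq:old}
\end{equation}
where the two terms are the one-loop gauge and two-loop top contributions.
They concluded that such theories have no EWSB, and obtained it instead by
letting the top spread slightly into the bulk. The quartic coupling kept
its standard tree-level value, and a refined calculation \cite{BMP} gave
$m_h=110$--$125~{\rm GeV}$ for $m_t=174.3\pm5.1~{\rm GeV}$. With the
present top mass, $m_h=125~{\rm GeV}$ requires top squarks near
$15~{\rm TeV}$ in this scheme, as we recall in section~\ref{sec:full}.

Later work has dealt with this in two ways. The first is to enlarge the
theory. Maximally Natural Supersymmetry \cite{DHM,GHM} raises $m_h$ by
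an extra $U(1)$, vector-like matter or a singlet, and triggers EWSB by
higher-dimensional operators involving a further source of supersymmetry
breaking. Ref.~\cite{DGNQ} keeps EWSB calculable by adding bulk triplets.
The second way is to put the top well inside the bulk, where its
Kaluza-Klein (KK) modes increase the quartic coupling \cite{BHN,BMP,TKM}.
They also generate a large quadratic term, which for a multi-TeV $1/R$
must be canceled by a tree-level Higgs mass.

In this paper we keep the fields and the boundary conditions of
Ref.~\cite{QL}, and a Higgs doublet that is massless at tree level. We add
only a localized kinetic term for the electroweak gauge multiplets. Our
two main results are the quartic coupling, Eq.~(\ref{eq:quartic}), and the
one-loop mass parameter, Eq.~(\ref{eq:F}), both exact in the size of the
new term. The first increases and the second decreases. The conclusion
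drawn from Eq.~(\ref{eq:old}) is thereby evaded, and the measured Higgs
mass is reached with light top squarks.

The ingredients have a history. Localized gauge kinetic terms were studied
in Ref.~\cite{CTW}, and those on the two boundaries were treated as a
source of uncertainty in Refs.~\cite{BMP,GHM}. Branes that respect
different halves of the bulk supersymmetry, with kinetic terms on them,
appear in Klein's pseudo-supersymmetry \cite{Klein}. The increase of the
quartic coupling is related to the non-decoupling $D$-terms of 4D gauge
extensions \cite{BDKT,MPW}, which require a new Higgs sector with soft
masses, and to the extra quartic terms of $N=2$ gauge sectors \cite{ABDQ}.
To our knowledge the two effects derived here have not been noticed before.

\section{Theories with a Misaligned Brane}
\label{sec:theory}

We use the theory of Ref.~\cite{QL} on $0\le y\le L$. A gauge multiplet
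contains $A_M$, a real scalar $\Sigma$, an $SU(2)_R$ doublet of gauginos
$(\lambda_1,\lambda_2)$ and a triplet of auxiliary fields $\vec X$. The
Higgs hypermultiplet contains an $SU(2)_R$ doublet of scalars
${\cal H}=(\varphi,\chi)$ and two Weyl fermions $\psi,\psi^c$. Their
parities at $y=(0,L)$ are
\begin{equation}
  A_\mu,\varphi:(+,+),\quad \lambda_1,\psi:(+,-),\quad
  \lambda_2,\psi^c:(-,+),\quad A_5,\Sigma,\chi:(-,-).
\end{equation}
We write formulae for a $U(1)$ with 5D coupling $e$ and a Higgs of unit
charge, and restore group factors at the end. The bosonic bulk Lagrangian is
\begin{equation}
  {\cal L}=-\tfrac14F_{MN}^2+\tfrac12(\partial_M\Sigma)^2+\tfrac12\vec X^2
  +|D_M{\cal H}|^2-e^2\Sigma^2|{\cal H}|^2+e\vec X\cdot\vec\mu ,
\label{eq:bulk}
\end{equation}
with $\vec\mu={\cal H}^\dagger\vec\sigma{\cal H}$. The Higgs zero mode is
$\varphi=\phi/\sqrt L$, $\chi=0$, so its $\vec\mu$ points along the third axis.

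Each unit vector $\vec n=(\sin\gamma,0,\cos\gamma)$ selects an $N=1$
supersymmetry, whose vector multiplet consists of $A_\mu$ and \cite{MiPe}
\begin{equation}
  \lambda_n=\lambda_1\cos\frac\gamma2+\lambda_2\sin\frac\gamma2,\qquad
  D_n=\vec n\cdot\vec X-\partial_y\Sigma .
\end{equation}
The boundaries at $y=0$ and $y=L$ respect $\gamma=0$ and $\gamma=\pi$. We
add the kinetic term of this $N=1$ multiplet at the midpoint,
\begin{equation}
  \Delta{\cal L}=r\,\delta(y-L/2)\left[-\tfrac14F_{\mu\nu}^2
  +i\bar\lambda_n\bar\sigma^\mu D_\mu\lambda_n+\tfrac12D_n^2\right],
  \qquad r\equiv\kappa L\ge0 .
\label{eq:new}
\end{equation}
The gauge zero mode stays flat, and the 4D coupling is
\begin{equation}
  g^2=\frac{e^2}{L(1+\kappa)} .
\label{eq:g4}
\end{equation}
There is one such term for $SU(2)$ and one for hypercharge, with
coefficients $\kappa_2$ and $\kappa_1$. All other localized kinetic terms,
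including the one for color, are neglected, as in Ref.~\cite{QL}. We also
adopt the condition $M_{H_u}=0$ of that paper for the Higgs bulk mass,
which is defined to include the effect of Fayet-Iliopoulos (FI) terms.

The case of interest is $\gamma=\pi/2$. It has the following properties.
\begin{itemize}
\item {\it It is an ordinary orbifold.} Fold the segment about its
 midpoint, combining $y\to L-y$ with the $SU(2)_R$ rotation by $\pi$ about
 $\vec n$. This maps the supersymmetry at $y=L$ to the one at $y=0$. The
 result is a segment of length $L/2$, with half the Scherk-Schwarz twist,
 carrying two copies of each bulk multiplet. The reflection at $L/2$
 exchanges the copies, and Eq.~(\ref{eq:new}) is the usual fixed-point
 kinetic term of the diagonal gauge group. In this description the
 position and orientation of the brane are discrete choices. The KK towers
 are the same in both descriptions.

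\item {\it Supersymmetry breaking remains non-local.} Some $N=1$
 supersymmetry is unbroken near every point, so no soft-mass counterterm
 exists. A localized superpotential bilinear in the Higgs fields is not
 generated, by non-renormalization. An FI term at the midpoint is odd under
 the product of charge conjugation and reflection about $L/2$. This product
 is a symmetry of Eq.~(\ref{eq:new}) and of the bulk action, bulk masses
 included, so no such counterterm is needed.

\item {\it The $U(1)_R$ symmetry is broken to $R$-parity}, because
 $\lambda_n$ combines gauginos of opposite $R$ charge. At tree level
 the gluinos remain Dirac particles.
\end{itemize}

For matter we take the third-generation $Q$ and $U$ to be localized at
$y=0$ by large bulk masses $M_{Q,U}$, and the other quarks and leptons to
be flat. A second Higgs hypermultiplet with $M_{H_d}=-M_Q=-M_U$ can be
included to cancel the divergent FI term \cite{QL}. It is then heavy and
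plays no part below.

\section{Electroweak Symmetry Breaking}
\label{sec:ewsb}

We write the potential as $V=m_\phi^2|\phi|^2+\lambda|\phi|^4$.
Subsection~\ref{subsec:quartic} gives $\lambda$ at tree level, and
subsection~\ref{subsec:gauge} the gauge contribution to $m_\phi^2$. The
top quark is added in subsection~\ref{subsec:top}.

\subsection{The quartic coupling}
\label{subsec:quartic}

Products of delta functions are avoided by introducing a 4D auxiliary
field $J$ and replacing $rD_n^2/2$ by $JD_n-J^2/2r$. The equation for
$\vec X$ gives $\vec X=-e\vec\mu-J\vec n\,\delta(y-L/2)$. After
substitution the singular terms in the energy form the square
$\frac12[\Sigma'+J\delta(y-L/2)]^2$, where a prime denotes $\partial_y$.
Hence $\Sigma$ jumps by $-J$ at the midpoint, and the energy density is
\begin{equation}
  V=\int dy\left[|{\cal H}'|^2+\tfrac12\Sigma'^2+e^2\Sigma^2|{\cal H}|^2
  +\tfrac12e^2\vec\mu^{\,2}\right]
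  +eJ\,\vec n\cdot\vec\mu(L/2)+\frac{J^2}{2r},
\label{eq:energy}
\end{equation}
where the integral runs over the two open halves of the segment. Since
$\Sigma(0)=\Sigma(L)=0$, the term linear in $J$ equals
$e\int dy\,(\Sigma\,\vec n\cdot\vec\mu)'$. Therefore
\begin{equation}
  V=\int dy\left[|{\cal H}'+e\Sigma\,\vec n\cdot\vec\sigma{\cal H}|^2
  +\tfrac12(\Sigma'+e\,\vec n\cdot\vec\mu)^2
  +\tfrac12e^2|\vec n\times\vec\mu|^2\right]+\frac{J^2}{2r}\ \ge0 ,
\end{equation}
and the gauge-Higgs system is classically stable for every $r\ge0$.

The quadratic terms for ${\cal H}$ in Eq.~(\ref{eq:energy}) do not involve
$r$, so $\phi$ remains massless. In its background $J$ and $\Sigma$ are of
order $\phi^2$. The massive modes of ${\cal H}$ are of order $\phi^3$ and
do not affect the quartic term. To this order $\Sigma''=0$, so that
$\Sigma'=J/L$ on both halves and
\begin{equation}
  V=\frac{e^2}{2L}|\phi|^4+\frac{eJ\cos\gamma}{L}|\phi|^2
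  +\frac{J^2}{2}\left(\frac1L+\frac1r\right).
\label{eq:VJ}
\end{equation}
Minimizing over $J$ and using Eq.~(\ref{eq:g4}) gives
\begin{equation}
  V=\frac{e^2}{2L}\left(1-\frac{\kappa\cos^2\gamma}{1+\kappa}\right)|\phi|^4
   =\frac{g^2}{2}\left(1+\kappa\sin^2\gamma\right)|\phi|^4 .
\end{equation}
The $U(1)_R$ invariant orientations, $\gamma=0$ and $\pi$, return the usual
$D$-term. Every other orientation increases it. For $\gamma=\pi/2$ the
reason is simple: the brane term weakens the coupling of $A_\mu$, but does
not involve $X_3$, the auxiliary field sourced by the Higgs.

From now on $\gamma=\pi/2$. The calculation applies to each generator
separately, and for the electroweak group it gives
\begin{equation}
  \lambda=\frac{g^2(1+\kappa_2)+g'^2(1+\kappa_1)}{8}.
\label{eq:quartic}
\end{equation}
For $\kappa_1=\kappa_2=\kappa$ this means $m_h^2=(1+\kappa)m_Z^2$ at tree level.

\subsection{The gauge contribution to the mass}
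\label{subsec:gauge}

Consider a constant background $\phi$. It gives the bulk vector a squared
mass $m_V^2=2e^2|\phi|^2/L$ and leaves $J=\Sigma=0$. At $r=0$ the one-loop
quadratic term is \cite{ADPQ,QL}
\begin{equation}
  V^{(2)}_0=\frac{m_V^2}{8\pi^2L^2}\,\frac{7\zeta(3)}{4}.
\label{eq:V0}
\end{equation}
Eq.~(\ref{eq:new}) is supported at one point. At fixed $e$ and fixed
Euclidean 4-momentum $p$, it therefore multiplies each fluctuation
determinant by a factor built from the $r=0$ propagator at that point.
The change in the one-loop potential is
\begin{equation}
  \delta V=\int\frac{d^4p}{(2\pi)^4}
  \left[\tfrac32\ln\Delta_A+\tfrac12\ln\Delta_D-\ln\Delta_\lambda\right].
\label{eq:dV}
\end{equation}
With $\omega^2=p^2+m_V^2$ and $b=rp/2$, the three factors, derived in
Appendix A, are
\begin{align}
  \Delta_A&=1+b\,\frac p\omega\coth\frac{\omega L}{2},
\label{eq:DA}\\
  \Delta_D&=\Delta_A+\frac{b\,m_V^2}{p}
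  \left(\frac1\omega\coth\frac{\omega L}2
  -\frac1{\omega_\chi}\tanh\frac{\omega_\chi L}2\right),
\label{eq:DD}\\
  \Delta_\lambda&=\left(1+b\,\frac p\omega\tanh\omega L\right)^2
  +\frac{b^2}{\cosh^2\omega L}.
\label{eq:DL}
\end{align}
Here $\omega_\chi^2=p^2+m_\chi^2$, where $m_\chi^2=O(m_V^2)$ is the
background-induced squared mass of $\chi$. It drops out of the quadratic term.

Let $z=pL$, so that $b=\kappa z/2$, and define
\begin{equation}
\begin{gathered}
  c=\coth\frac z2,\qquad t=\tanh z,\qquad s=\frac1{\cosh z},\\
  N=\coth z+\frac{z}{\cosh z-1},\qquad \alpha=t-zs^2 .
\end{gathered}
\end{equation}
At $m_V=0$ we have $\Delta_A=\Delta_D=1+bc$ and
$\Delta_\lambda=1+2bt+b^2$. The derivatives with respect to $m_V^2$ at that
point are
\begin{equation}
\begin{gathered}
  \dot\Delta_A=-\frac{b}{2p^2}\left(c+\frac{z}{\cosh z-1}\right),\qquad
  \dot\Delta_D=\dot\Delta_A+\frac{b}{p^2}\left(c-\frac1c\right),\\
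  \dot\Delta_\lambda=-\frac{b}{p^2}\left(\alpha+bt^2\right).
\end{gathered}
\end{equation}
Since $c+1/c=2\coth z$, the bosonic terms combine into
$\frac32\dot\Delta_A+\frac12\dot\Delta_D=-bN/p^2$. Thus
$\delta V^{(2)}=-m_V^2I(\kappa)/8\pi^2L^2$, where
\begin{equation}
  I(\kappa)=\int_0^\infty dz\;zb
  \left[\frac{N}{1+bc}-\frac{\alpha+bt^2}{1+2bt+b^2}\right].
\label{eq:I}
\end{equation}
The bosonic and fermionic terms are each quadratically divergent, but both
approach $1/(1+b)$ exponentially fast. The integral converges with no
subtraction, as the local supersymmetries require.

We now add Eq.~(\ref{eq:V0}), use Eq.~(\ref{eq:g4}), and sum over
generators. Mixing between the two neutral gauge multiplets enters the
determinants only at order $\phi^4$. The result is
\begin{equation}
\begin{gathered}
  m^2_{\phi,\rm gauge}=\frac{A_2F(\kappa_2)+A_1F(\kappa_1)}{R^2},\\
  F(\kappa)=(1+\kappa)\left[1-\frac{4I(\kappa)}{7\zeta(3)}\right],
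\end{gathered}
\label{eq:F}
\end{equation}
where $A_2=21\zeta(3)g^2/16\pi^4$ and $A_1=7\zeta(3)g'^2/16\pi^4$ are the
coefficients of Ref.~\cite{QL}. In Appendix B we show that $I>0$ for all
$\kappa>0$, and that
\begin{equation}
  F(\kappa)=1-3\kappa+O(\kappa^2),\qquad
  \lim_{\kappa\to\infty}\frac{F(\kappa)}{1+\kappa}
  =-1+\frac{4\ln2}{7\zeta(3)}\simeq-0.67 .
\label{eq:limits}
\end{equation}
The gauge contribution therefore changes sign. The values found there for
$\kappa\le1$ are reproduced to within $0.01$ by
\begin{equation}
  F(\kappa)\simeq(1+\kappa)\,\frac{1-1.73\,\kappa}{1+2.27\,\kappa},
\label{eq:fit}
\end{equation}
which vanishes at $\kappa\simeq0.58$. Beyond this value gauge loops break
the electroweak symmetry with no help from the top quark.

\subsection{EWSB with a localized top quark}
\label{subsec:top}

Write the top contribution to $m_\phi^2$ as $-{\cal T}/R^2$. The diagrams
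of order $\alpha_t$, $\alpha_t\alpha_s$ and $\alpha_t^2$ contain no
electroweak gauge multiplet, so at these orders ${\cal T}$ is the same as
in Refs.~\cite{QL,BMP}. The Fermi scale is fixed by
\begin{equation}
  A_2F(\kappa_2)+A_1F(\kappa_1)-{\cal T}=-\tfrac12(m_hR)^2 .
\label{eq:min}
\end{equation}
With the numbers of Eq.~(\ref{eq:old}) and a common $\kappa$, the left-hand
side is negative for $\kappa\gtrsim0.15$. An exactly localized top quark is
thus compatible with radiative EWSB. Because $F$ passes through zero, this
conclusion holds for any positive ${\cal T}$, whose value only determines
the critical $\kappa$.

For the estimates below we evaluate ${\cal T}$ with couplings at the scale
of the superpartners. In the localized limit the squark masses \cite{DPQ}
and the two-loop term \cite{BMP} are
\begin{gather}
  m_{\tilde Q}^2=\frac{7\zeta(3)}{4\pi^4R^2}
  \left(\tfrac43g_3^2+\tfrac12y_t^2\right),\qquad
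  m_{\tilde U}^2=\frac{7\zeta(3)}{4\pi^4R^2}
  \left(\tfrac43g_3^2+y_t^2\right),
\label{eq:stops}\\
  {\cal T}=\frac{3y_t^2}{16\pi^2}\sum_{i=\tilde Q,\tilde U}
  (m_iR)^2\left[1.33-\ln(m_i^2L^2)\right].
\label{eq:T}
\end{gather}
At $3~{\rm TeV}$, $g_3^2\simeq1.00$, $y_t^2\simeq0.66$, $g^2\simeq0.400$ and
$g'^2\simeq0.133$. Then $(m_{\tilde Q}R)^2=0.036$, $(m_{\tilde U}R)^2=0.043$,
and
\begin{equation}
  A_2=0.00648,\qquad A_1=0.00072,\qquad {\cal T}=0.0036 .
\end{equation}
The critical common value becomes $\kappa\simeq0.22$. The difference between
this ${\cal T}$ and the $0.0049$ of Eq.~(\ref{eq:old}) indicates the size of
the higher-order corrections.

The bottom mass needs a tail of $Q$ at $y=L$, and so a finite $M_Q$. For
the value $M_QR=2.6$ proposed in Ref.~\cite{MaPo}, this adds
$4M_Q^2e^{-\pi M_QR}\simeq0.008/R^2$ to $m_{\tilde Q}^2$ and raises
Eq.~(\ref{eq:T}) by $7\%$. We neglect this shift and the bottom Yukawa
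loop, either of which can be absorbed into ${\cal T}$.

\section{EWSB: Full Parameter Space}
\label{sec:full}

We now impose $m_h=125~{\rm GeV}$ on the space $(1/R,\kappa_1,\kappa_2)$.
We first need the quartic couplings of the light squarks. A boundary
scalar $\tilde q$ couples to $X_3-\Sigma'$ at $y=0$. It acts like $J$, with
$\gamma=0$ and the fixed value $J_0=eq$, where $q=\tilde q^\dagger T\tilde q$
for the generator $T$. With $h=\phi^\dagger T\phi$, Eq.~(\ref{eq:VJ}) becomes
\begin{align}
  V&=\frac{e^2h^2}{2L}+\frac{eJ_0h}{L}+\frac{(J_0+J)^2}{2L}+\frac{J^2}{2r}
\nonumber\\
  &\to\frac{g^2}{2}\left[(1+\kappa)(h+q)^2-\kappa q^2\right].
\label{eq:hq}
\end{align}
The negative term does not destabilize the potential. Let
$\tau={\rm Tr}(\tilde Q^\dagger\tilde Q)^2-|\tilde Q|^4/2$, which is
non-negative because $\tilde Q^\dagger\tilde Q$ is a $2\times2$ Hermitian
matrix. Adding the color $D$-term and the $F$-term
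$y_t^2|\tilde Q\tilde U|^2$, and dropping the remaining squares, we find
\begin{align}
  V\ge{}&\frac{g_3^2-\kappa_2g^2}{4}\,\tau
  +\left(y_t^2-\frac{g_3^2}2\right)|\tilde Q\tilde U|^2
\nonumber\\
  &+\frac{g_3^2}{24}\left(|\tilde Q|^2+2|\tilde U|^2\right)^2
  -\frac{\kappa_1g'^2}{72}\left(|\tilde Q|^2-4|\tilde U|^2\right)^2 .
\end{align}
This is non-negative if $\kappa_2g^2\le g_3^2\le2y_t^2$ and
$4\kappa_1g'^2\le3g_3^2$, as is the case for all values used here.

In Eq.~(\ref{eq:hq}) the Higgs-squark coupling carries the same factor
$1+\kappa$ as the Higgs self-coupling. The logarithms of order $y_t^4$ and
$y_t^2g^2$ in $\lambda$ therefore cancel between top and stops above
$\tilde m=(m_{\tilde Q}m_{\tilde U})^{1/2}\simeq0.20/R$. Stop mixing arises
only from electroweak loops and is negligible. In leading-logarithmic
approximation we may then equate Eq.~(\ref{eq:quartic}) to the running SM
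coupling at $\tilde m$:
\begin{equation}
  g^2\kappa_2+g'^2\kappa_1=8\lambda_{\rm SM}(\tilde m)-g^2-g'^2 .
\label{eq:match}
\end{equation}
The SM equations and boundary values of Ref.~\cite{Buttazzo}, with
$m_t=172.6~{\rm GeV}$ and $m_h=125.2~{\rm GeV}$, give approximately
\begin{center}
\begin{tabular}{c|cccc}
$\mu$ & $m_t$ & 1 TeV & 3 TeV & 10 TeV\\ \hline
$y_t$ & 0.933 & 0.852 & 0.811 & 0.773\\
$-d\lambda_{\rm SM}/d\ln\mu$ & 0.0198 & 0.0143 & 0.0119 & 0.0100\\
$\lambda_{\rm SM}$ & 0.126 & 0.0967 & 0.0824 & 0.0692
\end{tabular}
\end{center}

We measure the cancellation in Eq.~(\ref{eq:min}) by
$\Delta=2{\cal T}/(m_hR)^2$. For $\kappa_1=\kappa_2=0$,
Eq.~(\ref{eq:match}) requires $\lambda_{\rm SM}\simeq0.066$, or
$\tilde m\approx15~{\rm TeV}$. In the quasi-localized theory
$\tilde m\simeq1/3R$ and ${\cal T}\simeq A_1+A_2$, so that
$1/R\approx45~{\rm TeV}$ and $\Delta\approx2000$.

With the new term, Eqs.~(\ref{eq:min}, \ref{eq:match}) determine $\kappa_1$
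and $\kappa_2$ for a given $1/R$. Three solutions are listed in
Table~\ref{tab:sol}. In the first, for example,
$\lambda_{\rm SM}(\tilde m)=0.0912$, and the two conditions read
\begin{equation}
\begin{gathered}
  0.400\times0.18+0.133\times0.94=0.197,\\
  0.00648\times0.577-0.00072\times0.388=0.0036-0.00014 .
\end{gathered}
\end{equation}
The cancellation is milder than at $\kappa=0$ by a factor of about $70$ in
the first row and $40$ in the second. The products $g^2(1+\kappa_2)$ and
$g'^2(1+\kappa_1)$ stay below $g_3^2$, so the 5D electroweak interactions
remain weaker than the color interaction.

\begin{table}
\begin{center}
\begin{tabular}{|c|c||c|c||c|c|c|c||c|} \hline
$1/R$ & $\tilde m$ & $\kappa_2$ & $\kappa_1$ & $m_{\tilde Q}$ &
$m_{\tilde U}$ & bino & wino & $\Delta$\\ \hline\hline
7.5 & 1.5 & 0.18 & 0.94 & 1.4 & 1.5 & 4.0 & 6.4 & 26\\
10  & 2.0 & 0.19 & 0.68 & 1.9 & 2.0 & 6.0 & 8.4 & 46\\
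16  & 3.2 & 0.22 & 0.23 & 3.0 & 3.3 & 13  & 13  & 120\\ \hline
\end{tabular}
\caption{Solutions with a localized top quark that reproduce the Fermi
scale and the Higgs mass. Masses are in TeV. The entries $m_{\tilde Q}$ and
$m_{\tilde U}$ include the electroweak terms of section~\ref{sec:spectrum}.}
\label{tab:sol}
\end{center}
\end{table}

The last row has $\kappa_1\simeq\kappa_2$. If this equality is imposed, the
theory has two parameters, $(1/R,\kappa)$, as many as the $(1/R,M_t)$ of
Ref.~\cite{QL}. EWSB then fixes $\kappa$, and the Higgs mass places the
squarks near $3~{\rm TeV}$.

Unlike Eqs.~(\ref{eq:quartic}, \ref{eq:F}), these numbers depend on the
approximations made in the matching. We have omitted the one-loop
electroweak thresholds in $\lambda$ and two-loop effects between $\tilde m$
and $1/R$. We estimate them at $\pm0.005$, or about $2~{\rm GeV}$ in $m_h$.
Together with the uncertainty in ${\cal T}$, this makes the value of $1/R$
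for $\kappa_1=\kappa_2$ uncertain by about a factor of two.

The existence of solutions with light squarks is much less sensitive. For
$\tilde m=1.5~{\rm TeV}$, Eq.~(\ref{eq:match}) defines a segment from
$(\kappa_1,\kappa_2)=(0,0.49)$ to $(1.48,0)$. Along it the gauge term in
Eq.~(\ref{eq:min}) varies continuously from about $0.0014$ to about
$0.0058$. A solution therefore exists for any ${\cal T}$ between roughly
$0.0016$ and $0.0059$.

\section{Complete Spectrum}
\label{sec:spectrum}

The gluinos, the Higgsinos and the scalars of the flat matter multiplets
are unaffected at tree level and start at $1/R$. The electroweak gaugino
masses are the zeros of $\Delta_\lambda\cosh^2 z$ at $m_V=0$ and $z=ix$,
where $x=mL$:
\begin{equation}
  \cos x=\frac{\kappa x}{2}\,(\sin x\pm1).
\label{eq:gaugino}
\end{equation}
The lowest Dirac gaugino splits into two Majorana states. One remains at
$1/R$. The other is lighter, satisfies $\tan(\pi/4-x/2)=\kappa x/2$, and is
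the one listed in Table~\ref{tab:sol}.

A scalar on the boundary $y=0$ receives the squared mass
\begin{equation}
  m^2=4e^2\int\frac{d^4p}{(2\pi)^4}\left[G_A(0,0)-G_\lambda(0,0)\right],
\end{equation}
as in Refs.~\cite{ADPQ,DPQ}, but now with the propagators of
Eq.~(\ref{eq:bdry}). The usual contribution of each gauge group,
$7\zeta(3)Cg^2/4\pi^4R^2$ with $C$ the quadratic Casimir, is multiplied by
\begin{equation}
  E(\kappa)=(1+\kappa)\left\{1-\frac{8}{7\zeta(3)}\int_0^\infty dz\,z^2b
  \left[\frac{(\cosh z-1)^{-1}}{1+bc}+\frac{s^2}{1+2bt+b^2}\right]\right\}.
\end{equation}
By the integrals of Appendix B, the expression in braces is
$1-15\kappa/2$ at small $\kappa$ and tends to $-3$ at large $\kappa$. It is
adequately interpolated by $(8-45\kappa)/(8+15\kappa)$. For the squarks in
Table~\ref{tab:sol} this gives a correction of at most $5\%$ in mass.

The sign of $E$ restricts the theory in two ways. Localized sleptons would
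be tachyonic for $\kappa\gtrsim0.18$, so the leptons must extend into the
bulk. A midpoint term for color would multiply the QCD part of
Eq.~(\ref{eq:stops}) by $E(\kappa_3)$, so $\kappa_3$ must be well below
this value. The electroweak terms do not induce it at one loop.

\section{Bounds on $1/R$}
\label{sec:bounds}

The brane term distorts the KK gauge bosons, which now couple to the flat
Higgs and fermion zero modes. The vector propagator averaged over both
arguments is $(Lp^2)^{-1}[1-\kappa/(1+bc)]$. At low momentum it gives
\begin{equation}
  e^2\,\overline G_A=g^2\left[\frac1{p^2}
  +\frac{\kappa^2L^2}{12(1+\kappa)}+O(p^2)\right].
\end{equation}
For the flat fields the contact term is the square of the total gauge
current. It contributes only to the parameters $W$ and $Y$ of
Ref.~\cite{BPRS}:
\begin{equation}
  W=\frac{\kappa_2^2\,m_W^2L^2}{12(1+\kappa_2)},\qquad
  Y=\frac{\kappa_1^2\,m_W^2L^2}{12(1+\kappa_1)} .
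\end{equation}
In the first row of Table~\ref{tab:sol}, $W<10^{-6}$ and $Y\simeq10^{-5}$,
below the experimental sensitivity of order $10^{-4}$. Flavor violation
from KK gluons has the same form as in Ref.~\cite{QL} and is reduced by the
larger $1/R$.

Direct searches are more restrictive. Since $R$-parity is conserved, the
lightest superpartner is a third-generation squark. It is stable on
detector scales unless a decay channel is added, as in the original theory.
The limit on a stable top squark is about $1.5~{\rm TeV}$ \cite{CMS}. The
first row of Table~\ref{tab:sol} is therefore at or slightly below the
present bound, while the second and third lie above it.

\section{Conclusions}

A gauge kinetic term that respects a supersymmetry different from those of
both boundaries changes the two terms of the Higgs potential in the
required directions. For small $\kappa$,
\begin{equation}
  \lambda\to(1+\kappa)\,\lambda,\qquad
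  m^2_{\phi,\rm gauge}\to(1-3\kappa+\cdots)\,m^2_{\phi,\rm gauge},
\end{equation}
and for $\kappa\gtrsim0.58$ the gauge contribution is negative. A localized
top quark then leads to radiative EWSB and to a $125~{\rm GeV}$ Higgs boson,
with squarks near their experimental limit.

Table~\ref{tab:comp} compares the 5D theories with a localized or
quasi-localized top quark. Only the present one combines the first three
properties. The cost is a third brane, with one coefficient for each
electroweak factor, and the loss of $U(1)_R$ in the electroweak gaugino
sector. A cancellation of a few percent also remains. It is set by the stop
loop, and hence by the experimental limit on the squark masses rather than
by the mass of the Higgs boson.

\begin{table}
\begin{center}
\begin{tabular}{|l||c|c|c|c|} \hline
 & \cite{QL} & \cite{DHM,GHM} & \cite{DGNQ} & This paper\\ \hline\hline
EWSB from finite loops alone & $+$ & $-$ & $+$ & $+$\\ \hline
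$m_h=125$ GeV for $\tilde m\lesssim2$ TeV & $-$ & $+$ & $+$ & $+$\\ \hline
No additional multiplets & $+$ & $-$ & $-$ & $+$\\ \hline
Continuous $R$ symmetry & $+$ & $+$ & $-$ & $-$\\ \hline
\end{tabular}
\caption{Five-dimensional theories with the top quark at or near a boundary.}
\label{tab:comp}
\end{center}
\end{table}

\section*{Appendix A}

Here we derive Eqs.~(\ref{eq:DA}--\ref{eq:DL}) and the boundary propagators.
We use the gauge $\partial^\mu A_\mu=0$, with $\mu$ a 4D index. The
quadratic actions of $A_5$, of the fluctuations of $\varphi$ and of the
ghosts are then independent of $r$, and do not contribute to
Eq.~(\ref{eq:dV}). The Green function of $-\partial_y^2+\omega^2$ at
$y=y'=L/2$ equals
\begin{equation}
  \frac{\coth(\omega L/2)}{2\omega},\qquad
  \frac{\tanh(\omega L/2)}{2\omega},\qquad
  \frac{\tanh\omega L}{2\omega}
\label{eq:green}
\end{equation}
for parities $(+,+)$, $(-,-)$ and $(\pm,\mp)$ respectively.

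{\it Vectors.} Each of the three transverse polarizations acquires the term
$rp^2\delta(y-L/2)$. Its determinant is multiplied by
$1+rp^2\coth(\omega L/2)/2\omega$, which is $\Delta_A$.

{\it Scalars.} Take $\phi$ real and $\chi=(\chi_R+i\chi_I)/\sqrt2$. The
quadratic terms of Eq.~(\ref{eq:energy}) that are coupled to $J$, with the
4D kinetic terms included, are
\begin{equation}
  \tfrac12\int dy\left[\Sigma'^2+\omega^2\Sigma^2
  +\chi_R'^2+\omega_\chi^2\chi_R^2\right]+m_VJ\chi_R(L/2)+\frac{J^2}{2r}.
\end{equation}
The stationary $\Sigma$ with jump $-J$ is
$(J/2)\sinh\omega y/\sinh(\omega L/2)$ on the left half, continued as an odd
function about the midpoint. Shifting $\Sigma$ and $\chi_R$ by their
stationary values leaves the $r=0$ determinants and the action
\begin{equation}
  \frac{J^2}{2r}\left[1+\frac{r\omega}{2}\coth\frac{\omega L}2
  -\frac{rm_V^2}{2\omega_\chi}\tanh\frac{\omega_\chi L}{2}\right].
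\end{equation}
Using $\omega^2=p^2+m_V^2$, the bracket is $\Delta_D$.

{\it Fermions.} At $r=0$ the mass terms are, in a suitable phase convention,
\begin{equation}
  \lambda_2\partial_y\lambda_1+\psi^c\partial_y\psi
  +m_V(\lambda_1\psi-\lambda_2\psi^c)+{\rm h.c.}
\end{equation}
Expand $\lambda_1,\psi$ in $\sqrt{2/L}\cos k_\ell y$ and $\lambda_2,\psi^c$ in
$\sqrt{2/L}\sin k_\ell y$, with $k_\ell=(\ell+\frac12)\pi/L$ and $\ell\ge0$.
At each level the mass matrix between $(\lambda_2,\psi)$ and
$(\lambda_1,\psi^c)$ is $(k_\ell^2+m_V^2)^{1/2}$ times a rotation. For
$\lambda_n=(\lambda_1+\lambda_2)/\sqrt2$ at the midpoint, the propagator
$\langle\lambda_n\bar\lambda_n\rangle$ is $p\cdot\sigma\,G$, and
$\langle\lambda_n\lambda_n\rangle$ is $B$ up to a phase, where
\begin{equation}
\begin{gathered}
  G=\frac1L\sum_\ell\frac1{\omega^2+k_\ell^2}=\frac{\tanh\omega L}{2\omega},\\
  B=\frac1L\sum_\ell\frac{(-1)^\ell k_\ell}{\omega^2+k_\ell^2}
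  =\frac1{2\cosh\omega L}.
\end{gathered}
\end{equation}
Adding the kinetic term $r\,p\cdot\bar\sigma$ multiplies the Pfaffian by
$(1+rp^2G)^2+r^2p^2B^2$, which is $\Delta_\lambda$.

At order $\phi^4$, Eq.~(\ref{eq:dV}) contains the logarithm
$-m_V^2(m_V^2-m_\chi^2)\ln\Lambda/32\pi^2$, where $\Lambda$ is the cutoff.
It renormalizes a supersymmetric operator: the midpoint kinetic term of the
chiral multiplet containing $\Sigma+iA_5$, whose auxiliary field includes
$X_3$. Its effect on $\lambda$ is below $10^{-3}$ per unit of $\ln\Lambda$,
and is part of the uncertainty quoted in section~\ref{sec:full}.

{\it Boundary propagators.} Set $m_V=0$. At $r=0$ the vector propagator from
$0$ to $L/2$ is $G_0=1/[2p\sinh(z/2)]$, so that
$G_A(0,0)=\coth z/p-rp^2G_0^2/\Delta_A$. The $D$-term propagator at $y=0$ is
$p^2G_A(0,0)$, because $\Sigma'$ obeys the same bulk equation and junction
condition as $A_\mu$.

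For a gaugino of signed mass $m=x/L$, the wavefunction $(f_1,f_2)$ rotates
through the angle $my$ in the bulk. At the midpoint its component
orthogonal to $f_n$ jumps by $mrf_n$. The solution with $f_1(L)=0$ has
\begin{equation}
  \frac{f_1(0)}{f_2(0)}=
  \frac{\sin x+(\kappa x/2)\cos x}{\cos x-(\kappa x/2)(1+\sin x)} .
\end{equation}
The poles at positive and negative $x$ reproduce Eq.~(\ref{eq:gaugino}),
which checks $\Delta_\lambda$. The imaginary part at $x=iz$ is
$pG_\lambda(0,0)$. Hence
\begin{equation}
\begin{gathered}
  pG_A(0,0)=\coth z-\frac{b}{(\cosh z-1)(1+bc)},\\
  pG_\lambda(0,0)=t+\frac{bs^2}{1+2bt+b^2}.
\end{gathered}
\label{eq:bdry}
\end{equation}

\section*{Appendix B}

Here we establish the properties of $I(\kappa)$. Let $j(z)$ be the integrand
of Eq.~(\ref{eq:I}). Subtracting $1/(1+b)$ from both terms gives
\begin{equation}
  j=\frac{zb}{1+b}\left[\frac{N-1+b(N-c)}{1+bc}
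  +\frac{1-\alpha+b(t-t^2+zs^2)+b^2s^2}{1+2bt+b^2}\right].
\label{eq:pos}
\end{equation}
Now $N-c=(zc-1)/\sinh z>0$, $c>1$ and $\alpha<t<1$. Every coefficient is
positive, so $I>0$. Eq.~(\ref{eq:pos}) also shows that
\begin{equation}
  j\le z\left[(N-1)+(1-\alpha)+(t-t^2+zs^2)+s^2\right],
\end{equation}
which is integrable and independent of $\kappa$. The limit $\kappa\to\infty$
may therefore be taken inside the integral:
\begin{equation}
  I(\infty)=\int_0^\infty dz\,z\left[s^2-\frac1{1+\cosh z}
  +\frac z{\sinh z}\right]=\ln2-2\ln2+\frac72\zeta(3).
\end{equation}
At $\kappa=0$ the slope is
\begin{align}
  I'(0)&=\frac12\int_0^\infty dz\left[z^2(\coth z-t)
  +\frac{z^3}{\cosh z-1}+z^3s^2\right]
\nonumber\\
  &=\frac12\left(\frac78+12+\frac98\right)\zeta(3)=7\zeta(3).
\end{align}
Each integral follows by expanding in powers of $e^{-z}$. These two results
give Eq.~(\ref{eq:limits}).

For intermediate $\kappa$, two decimal places are obtained from the
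trapezoidal rule with unit step and its first endpoint correction,
$j'(0)/12$:
\begin{equation}
  I\simeq\sum_{n\ge1}j(n)+\frac{\kappa}{8(1+\kappa)} .
\end{equation}
The terms $j(n)$ and the results are
\begin{center}
\small
\begin{tabular}{c|cccccccc|c|c}
$\kappa$ & $n=1$ & 2 & 3 & 4 & 5 & 6 & 7 & $\sum_{n\ge8}$ & $I$ & $F$\\ \hline
0.2 & .225 & .275 & .229 & .166 & .107 & .063 & .035 & .035 & 1.16 & $0.54$\\
0.4 & .372 & .429 & .347 & .244 & .154 & .089 & .048 & .047 & 1.77 & $0.22$\\
0.6 & .474 & .524 & .416 & .290 & .181 & .103 & .055 & .053 & 2.14 & $-0.03$\\
1.0 & .601 & .631 & .494 & .340 & .209 & .118 & .062 & .058 & 2.57 & $-0.45$
\end{tabular}
\end{center}

\end{document}
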